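\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{definition}
\newtheorem{lthm}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
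\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{assumption}[Th]{Assumption}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Defi}[Th]{Definition}

\begin{document}

\title{Hilbert's Tenth Problem in pro-$p$ extensions and Rank Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an algebraic extension of $\Q$ whose degree is divisible by only finitely many primes, such as a pro-$p$ extension of a number field.
Suppose that an abelian variety over a totally real number field $K\subseteq L$ has positive rank and gains no rank over $L$.
We prove that Hilbert's tenth problem is undecidable over the ring of integers of $L$.
For fields of infinite degree, the criteria of J.~Denef, A.~Shlapentokh and B.~Mazur--K.~Rubin--A.~Shlapentokh require $L$ itself to be totally real, or quadratic over a totally real field.
We place no condition on the archimedean places of $L$.
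The proof combines the Mazur--Tate pairing with a transcendence argument at finite primes.
As an application, we obtain undecidability for uncountably many infinite towers of quadratic extensions whose only totally real subfield is $\Q$.
\end{abstract}

\maketitle

\section{Introduction}
Hilbert's tenth problem asks for an algorithm which decides whether a polynomial equation has a solution in $\Z$.
By the theorem of M.~Davis, H.~Putnam, J.~Robinson and Yu.~Matiyasevich, every listable subset of $\Z^r$ is diophantine, and so no such algorithm exists (see \cite{Dav73}).
The same question can be asked for the ring of integers $\cO_L$ of any algebraic extension $L$ of $\Q$.
In \cite{Den80}, J.~Denef related it to the existence of an elliptic curve which keeps its rank over $L$.
In \cite{MRS24}, B.~Mazur, K.~Rubin and A.~Shlapentokh proved the following general form of this criterion.

\begin{lthm}[{\cite[Theorem~1.1]{MRS24}}]
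\label{thm: MRS}
Let $K$ be a number field and $L/K$ an algebraic extension.
Let $A_{/K}$ be an abelian variety such that $A(K)$ is infinite and $A(L)/A(K)$ is torsion.
Suppose that $L$ is a number field, a totally real field, or a quadratic extension of a totally real field.
Then $\cO_K$ is diophantine over $\cO_L$.
\end{lthm}

For number fields, criteria of this kind go back to B.~Poonen \cite{Poo02}, G.~Cornelissen--T.~Pheidas--K.~Zahidi \cite{CPZ05} and Shlapentokh \cite{Shl08}.
The required abelian varieties were constructed by P.~Koymans--C.~Pagano \cite{KP} and by L.~Alp\"oge--M.~Bhargava--W.~Ho--A.~Shnidman \cite{ABHS}, which settled the problem for rings of integers of number fields.
Fields of infinite degree were studied by Shlapentokh in \cite{Shl09}, under the archimedean restrictions of Theorem~\ref{thm: MRS}.
These restrictions come from the method.
One shows that an element of $\cO_L$ is congruent to an element of $\cO_K$ modulo a large ideal, and then needs a bound on its conjugates which is independent of its degree.
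Sums of squares provide such bounds at real places only.
Accordingly, the results of A.~Ray--T.~Weston \cite{RW} and K.~M\"uller--A.~Ray \cite{MuR} on rank stability in $\Z_p$-extensions of imaginary quadratic fields are applied there to the \emph{finite} layers of the tower.
In this article, we prove a rank stability criterion for infinite extensions with \emph{arbitrary} archimedean places (see Theorem~\ref{main theorem}).

Here is the simplest case of our result.

\begin{lthm}
\label{thm: intro}
Let $p$ be a prime and let $L$ be a pro-$p$ extension of a number field.
Suppose that there is an elliptic curve $E_{/\Q}$ of positive rank such that $E(L)/E(\Q)$ is torsion.
Then Hilbert's tenth problem over $\cO_L$ is undecidable.
\end{lthm}

In Theorem~\ref{main theorem}, the curve $E$ is replaced by an abelian variety $A$ over a totally real number field $K$, and $L$ is any field whose degree involves only finitely many primes.
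We prove that every listable subset of $A(K)$ is diophantine over $\cO_L$.
This gives undecidability, but we do not obtain a diophantine definition of $\cO_K$ as in Theorem~\ref{thm: MRS}.
We also do not treat base fields $K$ with a complex place, or fields $L$ whose degree involves infinitely many primes.

The proof avoids bounding elements of $\cO_L$, and bounds only points of $A(K)$.
The difficulty is then to recover, by diophantine conditions, the coordinates of a point $Q$ in a Mordell--Weil basis modulo a large ideal.
The formal group, which is used in the works cited above, applies only to points which vanish modulo that ideal.
We use instead the pairing of Mazur and J.~Tate \cite{MT83, MT87} between $Q$ and an auxiliary point $U$, where it is $U$ that has to vanish.
The value of this pairing is defined only up to a global unit.
We remove the unit by taking a norm down to a CM field, and this is where the hypotheses on $K$ and $L$ are used.
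Congruences for units in fields of restricted degree were used by Mazur--Rubin--Shlapentokh in \cite{MRSunits} to construct first-order definitions.
Finally, we need the pairing to be $q$-adically nondegenerate for \emph{every} prime $q$.
Nondegeneracy of $q$-adic heights is a well known open problem.
However, $U$ may be taken from a group of very large rank, and for such a group the method of M.~Waldschmidt \cite{Wal88} gives what we need.

As an application, in Section~\ref{section: towers} we construct uncountably many infinite towers of quadratic extensions to which Theorem~\ref{main theorem} applies, and whose only totally real subfield is $\Q$.

\section{Basic Notions}
Throughout, $L$ is an algebraic extension of $\Q$ and $\cO:=\cO_L$.
We make two assumptions.

\begin{assumption}
\label{degree}
Only finitely many primes divide the degree of some number field contained in $L$.
\end{assumption}

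\begin{assumption}
\label{stable}
There are a totally real number field $K\subseteq L$ and an abelian variety $A_{/K}$ such that $A(K)$ is infinite and $A(L)/A(K)$ is torsion.
\end{assumption}

\begin{Remark}
Assumption~\ref{degree} holds in the following cases.
\begin{enumerate}
\item $L$ is a pro-$p$ extension, or a $p$-adic Lie extension, of a number field.
\item $L$ is the union of a tower of number fields whose steps have bounded degree.
\end{enumerate}
\end{Remark}

A subset of $\cO^s$ is \emph{diophantine} if it is a projection of the set of common zeros, with coordinates in $\cO$, of finitely many polynomials over $\cO_K$.
Such sets are stable under finite unions, finite intersections and projections.
We say that Hilbert's tenth problem over $\cO$ is \emph{undecidable} if no algorithm decides whether a finite system of polynomials over $\cO_K$ has a zero in $\cO$.
As $L$ is not algebraically closed, a system can be replaced by a single polynomial.
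We allow variables of the following additional kinds in diophantine conditions.

\begin{enumerate}[label=(D\arabic*)]
\item \emph{Elements of $L$.}
The set $\cO\setminus\{0\}$ is diophantine, since $x\neq 0$ if and only if $(2y-1)(3z-1)=xw$ is solvable in $\cO$ (see \cite{Den80} or \cite[Section~4]{MRS24}).
So elements of $L$ may be represented by fractions.
Polynomial equations and inequations over $K$, and the condition $x\in\cO$, are then diophantine.

\item \emph{Elements of $R=\cO\otimes_{\cO_K}\cO_M$, for a fixed finite extension $M/K$.}
Since $\cO_M$ is a projective $\cO_K$-module, $R$ is the image in some $\cO^s$ of an idempotent matrix over $\cO_K$.
The ring operations and the norm $\Nm: R\rightarrow \cO$ are given by polynomials over $\cO_K$.
The ring $R$ need not be a domain, but it is faithfully flat over $\cO_M$.

\item \emph{Ideals of $R$ and fractional ideals of $\cO$, with a fixed number of generators.}
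Inclusions between sums and products of such ideals are diophantine conditions on the generators.

\item \emph{Points of a quasi-projective $\cO_K$-scheme $Y$, with values in $\cO$ or $R$.}
By Jouanolou's construction (see \cite[Section~4]{Wei89}), there is an affine scheme $\widetilde{Y}$ which is a torsor under a vector bundle on $Y$.
The map $\widetilde{Y}\rightarrow Y$ is surjective on points with values in any ring.
We represent a point of $Y$ by the affine coordinates of a lift.
For a closed subscheme $Y'\subseteq Y$, the condition that a point lies in $Y'$ is then diophantine, and so is the condition that it lies in $Y'$ modulo an ideal.
This applies to diagonals and to graphs of morphisms.
\end{enumerate}
A subset of $A(K)$ is called diophantine if the set of all vectors of homogeneous coordinates in $\cO$ of its points is diophantine.
By (D1), this does not depend on the projective embedding of $A$.

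Let $\cA$ and $\cA'$ be the identity components of the N\'eron models over $\cO_K$ of $A$ and of its dual $A^\vee$.
They are quasi-projective (see \cite[Section~6.4]{BLR}).
Fix an immersion $\cA\hookrightarrow \mathbb{P}^m_{\cO_K}$ which takes the zero section to $(1:0:\cdots:0)$.
To obtain one, use a very ample line bundle which is trivial along the zero section, and adjoin a coordinate taking the value $1$ there.
Write $x_1,\dots,x_m$ for the affine coordinates $X_l/X_0$.

The Poincar\'e biextension extends to a biextension $\cP$ of $\cA\times\cA'$ by $\Gm$ (see \cite[Expos\'e~VIII, Th\'eor\`eme~7.1]{SGA7}).
Thus $\cP$ is a $\Gm$-torsor over $\cA\times \cA'$, and for every $\cO_K$-algebra $R$ the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item For $U\in\cA'(R)$, the restriction $\cP_U$ of $\cP$ to $\cA\times\{U\}$ is a commutative extension of $\cA_R$ by $\Gm$.
\item For $Q\in\cA(R)$, the restriction $\cP^Q$ of $\cP$ to $\{Q\}\times\cA'$ is a commutative extension of $\cA'_R$ by $\Gm$.
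Denote its identity element by $e(Q)$.
The map $Q\mapsto e(Q)$ splits the extension $\cP_0$.
\item The map $Q\mapsto \cP^Q$ is a group isomorphism $A(\overline{K})\simeq \operatorname{Ext}^1(A^\vee_{\overline K},\Gm)$.
\end{enumerate}

\begin{Defi}
Let $\fm$ be an ideal of $R$ and let $U\in\cA'(R)$ satisfy $U\equiv 0\pmod{\fm}$.
Define $Z(U,\fm)$ to be the set of pairs $(Q,\beta)\in \cA(R)\times (R/\fm)^\times$ for which there is a point $s\in\cP(R)$ above $(Q,U)$ with
\[
s\equiv \beta\cdot e(Q)\pmod{\fm}.
\]
\end{Defi}

\section{Preliminary Results}
We keep Assumptions~\ref{degree} and \ref{stable}.
We begin with the formal properties of $Z(U,\fm)$.

\begin{Lemma}
\label{pairing}
The following assertions hold.
\begin{enumerate}
\item $Z(U,\fm)$ is a subgroup of $\cA(R)\times (R/\fm)^\times$.
\item If $(0,\beta)\in Z(U,\fm)$, then $\beta$ is the image of a unit of $R$.
\item For $R$ as in (D2), the condition that $U\equiv 0\pmod\fm$ and $(Q,\beta \bmod \fm)\in Z(U,\fm)$ is diophantine in $Q$, $U$, $\beta\in R$ and $\fm$.
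\end{enumerate}
\end{Lemma}

\begin{proof}
Over $R/\fm$ we have $\cP_U=\cP_0$, which is identified with $\cA\times\Gm$ by (P2).
Hence $Z(U,\fm)$ is the image of the group $\cP_U(R)$ under a homomorphism.
The points of $\cP_U(R)$ above $Q=0$ form the subgroup $\Gm(R)$.
This proves (1) and (2).
Regard $\cP$ as an open subscheme of the total space of the associated line bundle.
Then the equation $s=\beta\cdot e(Q)$ defines a closed subscheme of $\cP\times\mathbb{A}^1\times\cA$, and (3) follows from (D4).
\end{proof}

The next two lemmas follow the method of \cite{MRS24}; see also \cite{Poo25}.
Set
\[
\Lambda:=\{Q\in\cA(\cO)\ :\ Q\equiv 0 \pmod{6\cO}\}.
\]

\begin{Lemma}
\label{lattice}
The group $\Lambda$ is diophantine.
It is a torsion-free subgroup of finite index in $A(K)$.
\end{Lemma}

\begin{proof}
The first assertion follows from (D4).
A torsion point of $\cA(\overline{\Z})$ which vanishes modulo a prime above $q$ has $q$-power order.
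Hence a torsion point which vanishes modulo $6$ is zero, and $\Lambda$ is torsion-free.
Let $Q\in\Lambda$ and $\sigma\in\operatorname{Gal}(\overline K/K)$.
The point $\sigma Q-Q$ vanishes modulo $6$, and it is torsion by Assumption~\ref{stable}.
Thus $Q\in A(K)$.
It follows that $\Lambda$ is the kernel of $\cA(\cO_K)\rightarrow\cA(\cO_K/6)$, which has finite index in $A(K)$.
\end{proof}

Fix a basis $P_1,\dots,P_r$ of $\Lambda$, and note that $r\geq 1$.
For $Q\in\Lambda$, let $\kappa(Q)\in\Z^r$ be the vector of coordinates of $Q$ in this basis.
Since $Q$ vanishes modulo $6$, the values $x_l(Q)\in K$ are defined.

\begin{Lemma}
\label{congruences}
There is a diophantine set $\cC$ of pairs $(\fa,z)$, where $\fa\subseteq\cO$ is an ideal with two generators and $z\in\cO$, with the following properties.
\begin{enumerate}
\item If $(\fa,z)\in\cC$, then $\fa=\fa_0\cO$ for a nonzero ideal $\fa_0\subseteq\cO_K$, and $z\in\cO_K+\fa$.
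\item For every integer $D\geq 1$, there is an ideal $\fa\subseteq D\cO$ such that $(\fa,z)\in\cC$ for all $z\in\Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $T\in\Lambda$, let $\fx(T)$ be the $\cO$-module generated by $x_1(T),\dots,x_m(T)$, and set $\fd(T):=\cO+\fx(T)$.
Let $\cC$ consist of the pairs $(\fa,z)$ for which there exist $T,T'\in\Lambda$ with $T\neq 0$ and
\begin{equation}
\label{def of C}
\fx(T)=\fa\,\fd(T),\qquad \fx(T')\subseteq\fa\,\fd(T'),\qquad x_l(T')-z\,x_l(T)\in\fa^2\,\fd(T)\,\fd(T')
\end{equation}
for all $l$.

(1) The first condition shows that $\fa=\fa_0\cO$, where $\fa_0$ is the smallest ideal of $\cO_K$ modulo which $T$ vanishes.
Let $\cO_K'$ and $\cO'$ be obtained from $\cO_K$ and $\cO$ by inverting the elements of $\cO_K$ which are prime to $\fa_0$.
By the first two conditions, $\fd(T)$ and $\fd(T')$ become trivial over $\cO'$.
The ideal $\fa_0\cO_K'$ is principal, with a generator $\alpha=\sum_l c_l x_l(T)$ for some $c_l\in\cO_K'$.
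Set $\alpha':=\sum_l c_lx_l(T')$, which lies in $\alpha\cO_K'$.
The third condition gives $z\equiv \alpha'/\alpha\pmod{\alpha\cO'}$.
Since $\cO'/\alpha=\cO/\fa$ and $\cO_K'/\alpha=\cO_K/\fa_0$, we obtain $z\in\cO_K+\fa$.

(2) Choose a nonzero $T\in\Lambda$ which vanishes modulo $D$, and define $\fa$ by the first condition in \eqref{def of C}.
For $z\in \Z$, take $T'=zT$.
The other two conditions hold trivially at primes not dividing $\fa_0$.
They hold at the primes dividing $\fa_0$ because each $x_l$ is additive modulo $\fa_0^2$ on the kernel of reduction modulo $\fa_0$.
\end{proof}

The following bound is a variant of the divisibility bounds in \cite{DL78, Poo02}.
It concerns only elements of $K$, so the degree of $L$ does not enter.

\begin{Lemma}
\label{bounds}
Fix an integer $N\geq 1$ and a polynomial $f\in\Z[Y_1,\dots,Y_r]$.
There is a diophantine relation between $n\in\cO$ and $Q\in\Lambda$, expressed by saying that $n$ \emph{bounds} $Q$, with the following properties.
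\begin{enumerate}
\item Every $Q\in\Lambda$ is bounded by some rational integer $n>1$.
\item If $n$ bounds $Q$ and $f(\kappa(Q))\in n\,\cO[1/N]$, then $f(\kappa(Q))=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S$ be the set of places of $K$ which are archimedean or divide $N$.
Consider the conditions
\begin{equation}
\label{bounding}
n\,(x_l(Q)-j)\in (x_l(Q)-j)^2\,\cO\qquad\text{for } 1\leq l\leq m,\ 0\leq j\leq \#S.
\end{equation}
Suppose that they hold, and that $\Delta:=f(\kappa(Q))$ is a nonzero element of $n\,\cO[1/N]$.
We claim that $|\Delta|\leq C_0$ for a constant $C_0$ which is independent of $n$ and $Q$.

Let $y=x_l(Q)$.
There is a constant $\varepsilon>0$ such that, for each $v\in S$, at most one $j\in\{0,\dots,\#S\}$ satisfies $|y-j|_v<\varepsilon$.
Hence some $j$ satisfies $|y-j|_v\geq\varepsilon$ for all $v\in S$.
For this $j$, condition \eqref{bounding} gives $\Delta/(y-j)\in\cO_K[1/N]$.
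Writing $h$ for the absolute logarithmic Weil height, we find that
\[
h(y)= h\left(\frac{1}{y-j}\right)+O(1)\leq \log|\Delta|+O(1).
\]
Thus $h(Q)\leq m\log|\Delta|+O(1)$.
The N\'eron--Tate form is positive definite on $\Lambda\otimes\mathbb{R}$, so $\|\kappa(Q)\|^2\ll 1+\log|\Delta|$.
Therefore $|\Delta|\ll (1+\log|\Delta|)^{\deg f}$, which proves the claim.

Fix a prime $q_0>C_0$ which does not divide $N$.
Say that $n$ bounds $Q$ if \eqref{bounding} holds and $n\in q_0\cO$.
Every sufficiently divisible integer bounds a given $Q$, which proves (1).
In (2), the integer $f(\kappa(Q))$ is divisible by $q_0$, so it is zero by the claim.
\end{proof}

We write $i=\sqrt{-1}$.
The last lemma of this section removes the unit in Lemma~\ref{pairing}(2).

\begin{Lemma}
\label{units}
Let $F\supseteq K$ be a totally real number field, $M=F(i)$ and $R=\cO\otimes_{\cO_K}\cO_M$.
There is an integer $N\geq 1$ with the following property.
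Let $\fm_0$ be an ideal of $\cO_F$, and let $b\in\cO_F$ satisfy $b^2\in\fm_0$.
If $1+ib$ is congruent to a unit of $R$ modulo $\fm_0R$, then $b\in\fm_0\,\cO_F[1/N]$.
\end{Lemma}

\begin{proof}
Let $w$ be the number of roots of unity in $M$.
Let $N$ be the product of $2w$ and the primes in Assumption~\ref{degree}.
The unit, its inverse and the congruence are all defined over $R_0=\cO_{L_0}\otimes_{\cO_K}\cO_M$ for some number field $L_0$ with $K\subseteq L_0\subseteq L$.
The ring $R_0$ is locally free of rank $d=[L_0:K]$ over $\cO_M$.
Taking norms to $\cO_M$, we obtain $\eta\in\cO_M^\times$ with
\[
\eta\equiv(1+ib)^d\equiv 1+idb\pmod{\fm_0\cO_M}.
\]
Since $M$ is a CM field, $\eta/\overline{\eta}$ is a root of unity, and so $\eta^w=\overline{\eta}^{\,w}$.
The ideal $\fm_0\cO_M$ is stable under complex conjugation.
Hence $1+iwdb\equiv 1-iwdb$, that is, $2wdb\in\fm_0$.
Every prime factor of $2wd$ divides $N$.
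\end{proof}

\section{A Generalization of Denef's criterion}
We now state the main result.
Its proof is given in this section, apart from a density statement which is established in the next.

\begin{Th}
\label{main theorem}
Suppose that Assumptions~\ref{degree} and \ref{stable} hold.
Then every listable subset of $A(K)$ is diophantine over $\cO_L$.
In particular, Hilbert's tenth problem over $\cO_L$ is undecidable.
\end{Th}

Let $\cG$ be the fibre product of $\cP^{P_1},\dots,\cP^{P_r}$ over $\cA'$.
It is a commutative group scheme over $\cO_K$ which fits into an exact sequence
\[
1\longrightarrow \Gm^r\longrightarrow\cG\longrightarrow\cA'\longrightarrow 0.
\]
Let $\gamma\in\cG(R)$ lie above $U\in \cA'(R)$.
By the definitions,
\begin{equation}
\label{G and Z}
\gamma\equiv(\beta_1,\dots,\beta_r)\in\Gm^r\pmod{\fm}\quad\Longrightarrow\quad (P_l,\beta_l)\in Z(U,\fm)\text{ for all } l.
\end{equation}
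For a finite set $\cQ$ of primes of a number field $F$, write $\cO_\cQ:=\prod_{\fQ\in\cQ}\cO_{F_\fQ}$ and $F_\cQ:=\prod_{\fQ\in\cQ}F_\fQ$.

\begin{Proposition}
\label{density}
There is a totally real number field $F\supseteq K$ with the following property, where $M=F(i)$.
Let $n>1$ be an integer, and let $\cQ$ consist of one prime of $F$ above each prime of $K$ dividing $n$.
Then there is a matrix $\lambda=(\lambda_{jl})\in\operatorname{GL}_r(F_\cQ)$, with entries in $2n\,\cO_\cQ$, such that each of the points
\[
\left(\exp(i\lambda_{j1}),\dots,\exp(i\lambda_{jr})\right)\in\Gm^r,\qquad 1\leq j\leq r,
\]
lies in the closure of $\cG(\cO_M)$ in $\cG(\cO_\cQ\otimes_{\cO_F}\cO_M)$.
\end{Proposition}

Fix such a field $F$ for the rest of this section.
Set $R=\cO\otimes_{\cO_K}\cO_M$ and $g=[M:K]$, and let $N$ be as in Lemma~\ref{units}.
Let $\omega_1,\dots,\omega_s$ be a $\Z$-basis of $\cO_F$.
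Call $y\in R$ \emph{$\fa$-rational} if $y=\sum_k y_k\omega_k$ with $(\fa,y_k)\in\cC$ for all $k$.
This is a diophantine condition on $(\fa,y)$, and it implies that $y\in\cO_F+\fa R$.

Fix a polynomial $f\in\Z[Y_1,\dots,Y_r]$.
We use the relation of Lemma~\ref{bounds} for this $N$ and $f$.

\begin{Defi}
\label{admissible}
A point $Q\in\Lambda$ is \emph{admissible} if there exist
\begin{itemize}
\item elements $n\in\cO$ and $c,\nu,z_k,a_{kj}\in R$, for $1\leq j,k\leq r$,
\item an ideal $\fa$ and $\fa$-rational elements $y$ and $b_{jl}$, for $1\leq j\leq r$ and $0\leq l\leq r$,
\item points $U_1,\dots,U_r\in\cA'(R)$,
\end{itemize}
such that the following conditions hold, where $\fm:=\fa R+yR$ and $P_0:=Q$.
\begin{enumerate}[label=(\alph*)]
\item $n$ bounds $Q$, $\ \Nm(\nu)\in n^g\cO$, and $\fm\subseteq c\nu R$.
\item $U_j\equiv 0\pmod\fm$, $\ b_{jl}b_{jl'}\in\fm$, and $(P_l,1+ib_{jl})\in Z(U_j,\fm)$, for all $j$ and all $0\leq l,l'\leq r$.
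\item $\sum_j a_{kj}b_{jl}\equiv c\,\delta_{kl}\pmod{\fm}$ for $1\leq k,l\leq r$.
\item $\sum_j a_{kj}b_{j0}\equiv c\,z_k\pmod{\fm}$ for $1\leq k\leq r$, and $f(z_1,\dots,z_r)=0$.
\end{enumerate}
\end{Defi}

By Lemmas~\ref{pairing}--\ref{bounds}, the set of admissible points is diophantine.

\begin{Lemma}
\label{soundness}
If $Q$ is admissible, then $f(\kappa(Q))=0$.
\end{Lemma}

\begin{proof}
Write $\kappa(Q)=(\kappa_1,\dots,\kappa_r)$.
Since $y$ is $\fa$-rational, Lemma~\ref{congruences}(1) shows that $\fm=\fm_0R$ for a nonzero ideal $\fm_0$ of $\cO_F$.
Fix $j$.
As the $b_{jl}$ are $\fa$-rational, there is an element $b\in\cO_F$ with
\[
b\equiv b_{j0}-\sum_{l=1}^r\kappa_l\,b_{jl}\pmod{\fm}.
\]
By (b) and faithful flatness, $b^2\in\fm\cap\cO_F=\fm_0$.
The map $x\mapsto 1+ix$ from the group generated by $b_{j0},\dots,b_{jr}$ to $(R/\fm)^\times$ is a homomorphism.
Since $P_0=\sum_{l\geq 1}\kappa_lP_l$, condition (b) and Lemma~\ref{pairing}(1) give $(0,1+ib)\in Z(U_j,\fm)$.
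It follows from Lemmas~\ref{pairing}(2) and \ref{units} that
\[
b_{j0}\equiv\sum_{l=1}^r\kappa_l\,b_{jl}\pmod{\fm R[1/N]}.
\]
Multiply by $a_{kj}$ and sum over $j$.
By (c), (d) and (a),
\[
c\,(z_k-\kappa_k)\in\fm R[1/N]\subseteq c\nu R[1/N].
\]
The ring $R$ has no $\Z$-torsion and $cR$ contains a nonzero integer, so $c$ is not a zero divisor.
Hence $z_k\equiv\kappa_k\pmod{\nu R[1/N]}$ for all $k$.
As $f(z_1,\dots,z_r)=0$, the integer $\Delta=f(\kappa(Q))$ lies in $\nu R[1/N]$.
Taking norms gives $\Delta^g\in n^g\,\cO[1/N]$.
Since $\cO[1/N]$ is integrally closed, $\Delta\in n\,\cO[1/N]$.
Thus $\Delta=0$ by Lemma~\ref{bounds}(2).
\end{proof}

\begin{Lemma}
\label{completeness}
If $Q\in\Lambda$ and $f(\kappa(Q))=0$, then $Q$ is admissible.
\end{Lemma}

\begin{proof}
Choose an integer $n>1$ which bounds $Q$.
Choose $\cQ$ and $\lambda$ as in Proposition~\ref{density}.
Let $t$ be the product of $g$ and the class number of $F$, and let $\nu\in\cO_F$ generate the ideal
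\[
\prod_{\fQ\in\cQ}\fQ^{\,t\ord_\fQ(n)}.
\]
Then $\nu\in n^t\cO_\cQ^\times$.
Every prime of $K$ dividing $n$ lies below a member of $\cQ$, so $\Nm(\nu)\in n^g\cO_K$.
Choose $u\geq 0$ such that $n^{tu}\lambda^{-1}$ has entries in $\cO_\cQ$, and set
\[
\theta:=n^{t(u+1)},\qquad c:=\nu^{2u+1},\qquad y:=c\nu .
\]
Note that $\cO_F/y\cO_F=\cO_\cQ/\theta^2\cO_\cQ$.
By Lemma~\ref{congruences}(2), there is an ideal $\fa$ such that $\fa R\subseteq yR$ and every element of $\cO_F$ is $\fa$-rational.
Then $\fm=yR$, and (a) holds.

For $1\leq j,l\leq r$, choose $b_{jl}\in\cO_F$ congruent to $\theta\lambda_{jl}$ modulo $\theta^2\cO_\cQ$.
Writing $\kappa(Q)=(\kappa_1,\dots,\kappa_r)$, set
\[
b_{j0}:=\sum_{l=1}^r\kappa_l\,b_{jl},\qquad z_k:=\kappa_k .
\]
All products $b_{jl}b_{jl'}$ lie in $\fm$.
Since $\lambda_{jl}\in 2n\,\cO_\cQ$, each $\lambda_{jl}^k/k!$ is integral.
Therefore
\[
\exp(i\lambda_{jl})^{\theta}\equiv 1+i\theta\lambda_{jl}\pmod{\theta^2}.
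\]
The closure in Proposition~\ref{density} is a group.
Hence there are points $\gamma_j\in\cG(\cO_M)$ with
\[
\gamma_j\equiv(1+ib_{j1},\dots,1+ib_{jr})\pmod{y\cO_M}.
\]
Let $U_j$ be the image of $\gamma_j$ in $\cA'(R)$.
Condition (b) follows from \eqref{G and Z} for $l\geq 1$, and then from Lemma~\ref{pairing}(1) for $l=0$.

Finally, $c/\theta\in n^{tu}\cO_\cQ^\times$, so the matrix $(c/\theta)\lambda^{-1}$ has entries in $\cO_\cQ$.
Choose a matrix $(a_{kj})$ over $\cO_F$ which is congruent to it modulo $\theta^2\cO_\cQ$.
Then (c) holds, and (d) follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
By Lemmas~\ref{soundness} and \ref{completeness}, the set $\{Q\in\Lambda: f(\kappa(Q))=0\}$ is diophantine for every $f$.
Each power $A^k$ also satisfies Assumption~\ref{stable}, and its lattice is $\Lambda^k$.
So the zero set in $\Lambda^k\simeq\Z^{rk}$ of any polynomial over $\Z$ is diophantine.
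By the Davis--Putnam--Robinson--Matiyasevich theorem, every listable subset of $\Lambda\simeq\Z^r$ is a projection of such a zero set, and is therefore diophantine.
A listable subset of $A(K)$ is a finite union of translates of listable subsets of $\Lambda$.
This proves the first assertion.

Let $W\subseteq\Z$ be listable but not computable.
The set $\{kP_1:k\in W\}$ is diophantine.
Given $k\in\Z$, one can compute homogeneous coordinates of $kP_1$ in $\cO_K$ and substitute them into a diophantine definition of this set.
The resulting system has a solution in $\cO$ if and only if $k\in W$.
This proves the second assertion.
\end{proof}

\section{Local Density Calculations}
In this section we prove Proposition~\ref{density}, which completes the proof of Theorem~\ref{main theorem}.
The field $L$ plays no role here.

\subsection{A transcendence lemma}
Let $q$ be a prime and fix an embedding $\overline{\Q}\subseteq\overline{\Q}_q$.
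The following lemma is a weak form of the $q$-adic algebraic subgroup theorem of Waldschmidt \cite{Wal88}.
We include a proof, which uses the interpolation determinants of M.~Laurent \cite{Lau91}.

\begin{Lemma}
\label{transcendence}
Let $H$ be a semi-abelian variety of dimension $d\geq 1$ over $\overline{\Q}$.
Let $\Gamma\subseteq H(\overline\Q)$ be a finitely generated subgroup with compact closure in $H(\overline{\Q}_q)$.
Suppose that the image of $\Gamma$ in $H/H'$ has rank at least $2d^2$ for every connected algebraic subgroup $H'\neq H$.
Then $\log\Gamma$ spans $\Lie H$ over $\overline{\Q}_q$.
\end{Lemma}

\begin{proof}
Suppose that the span $V$ of $\log\Gamma$ has dimension $\delta<d$.
Since $\Gamma$ has positive rank, $\delta\geq 1$ and $d\geq 2$.
Embed $H$ in projective space as in \cite{Ser79}, with $X_0\neq 0$ at the origin.
Choose linear coordinates $u_1,\dots,u_\delta$ on $V$.
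After rescaling these and the $X_l$, the functions $(X_l/X_0)\circ\exp$ on $V$ are power series in the $u_k$ with $q$-adically integral coefficients.
After replacing $\Gamma$ by a subgroup of finite index, we may assume that $\gamma=\exp(\log\gamma)$ and $\ord_q u_k(\log\gamma)\geq 1$ for all $\gamma\in\Gamma$ and all $k$.

Fix generators $\gamma_j$ of $\Gamma$, and set $\Gamma(S):=\{\sum_j s_j\gamma_j: 0\leq s_j\leq S\}$.
We use two results.
\begin{enumerate}
\item The points of $\Gamma(S)$ have logarithmic height $O(S^2)$ (see \cite{Ser79}).
\item There is a constant $C\geq 1$ with the following property.
If a form of degree $D\geq 1$ vanishes on $\Gamma(dS)$ but not on $H$, then for some connected algebraic subgroup $H'\neq H$, the image of $\Gamma(S)$ in $H/H'$ has at most $CD^d$ elements.
This is a case of the zero estimate of P.~Philippon \cite[Th\'eor\`eme~2.1]{Phi86}.
\end{enumerate}
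Let $D$ be large, and let $S$ be the least positive integer with $S^{2d^2}>CD^d$.
Then $S^2\ll D^{1/d}$.
By (2) and our hypothesis, every form of degree $D$ which vanishes on $\Gamma(dS)$ vanishes on $H$.

Let $J\asymp D^d$ be the dimension of the space of forms of degree $D$ restricted to $H$.
We can therefore find $J$ monomials $\phi_a$ of degree at most $D$ in the $X_l/X_0$, and $J$ points $\xi_b\in\Gamma(dS)$, such that
\[
\Delta:=\det\left(\phi_a(\xi_b)\right)\neq 0.
\]
The number $\Delta$ lies in a fixed number field, and by (1) its height is $O(J\log J+JDS^2)$.
Liouville's inequality gives
\[
\ord_q\Delta\ll J\,D^{1+1/d}.
\]
On the other hand, expand each $\phi_a\circ\exp$ as a power series in $u_1,\dots,u_\delta$.
By multilinearity, $\Delta$ is a convergent integral linear combination of determinants, each formed from $J$ \emph{distinct} monomials in the $u_k$.
The degrees of $J$ distinct monomials in $\delta$ variables have sum $\gg J^{1+1/\delta}$.
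Hence
\[
\ord_q\Delta\gg J^{1+1/\delta}\gg J\,D^{1+1/(d-1)}.
\]
The two estimates are incompatible for large $D$.
\end{proof}

\subsection{Choice of the auxiliary field}
Say that points $U_1,\dots,U_\rho$ of an abelian variety $B$ are \emph{independent} if there is no relation $\sum_j\varphi_jU_j=0$ with $\varphi_j\in\End(B_{\overline K})$ not all zero.

\begin{Lemma}
\label{points}
Let $B_{/K}$ be a nonzero abelian variety.
There is an integer $d_0$ such that, for every $\rho$, there are independent points $U_1,\dots,U_\rho$ of $B$, each defined over a totally real field which contains $K$ and has degree at most $d_0$.
\end{Lemma}

\begin{proof}
By Bertini's theorem, there is a smooth projective geometrically connected curve $C\subseteq B$ through $0$ which lies in no proper abelian subvariety of $B_{\overline K}$.
Since $C$ has real points at every real place of $K$, a theorem of L.~Moret-Bailly \cite{MB89} shows that it has infinitely many totally real points.
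Choose $2g_C+1$ of them, where $g_C$ is the genus of $C$.
Let $K'\supseteq K$ be a totally real number field over which they are defined.
By Riemann--Roch, there is a function $\tau\in K'(C)$ with a simple pole at each of these points and no other pole.
At every real place of $K'$, the map $\tau$ is a local homeomorphism on real points near each pole.
Hence, for every sufficiently large integer $a$, all points of $\tau^{-1}(a)$ are totally real.
Set $d_0:=[K':\Q]\deg\tau$.

Suppose that $U_1,\dots,U_{j-1}$ have been found.
Let $k\supseteq K'$ be a number field over which these points and all endomorphisms of $B$ are defined.
Let $\xi\in B(k(C))$ be the inclusion of $C$ in $B$.
If $\varphi\xi$ is constant, then $\varphi$ vanishes on $C$, and so $\varphi=0$.
Thus $U_1,\dots,U_{j-1},\xi$ are independent.

Apply N\'eron's specialization theorem \cite[Section~11.1]{Ser97} to the Weil restriction of $B$ from $k(C)$ to $k(\tau)$.
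Together with Hilbert's irreducibility theorem, it shows that for $a\in k$ outside a thin set, the fibre $\tau^{-1}(a)$ is a single closed point $x$ of $C_k$ and the map $B(k(C))\rightarrow B(k(x))$ is injective.
There are arbitrarily large integers $a$ outside any thin set (see \cite[Chapter~9]{Ser97}).
For such an $a$, take $U_j$ to be a geometric point above $x$.
\end{proof}

Let $G$ be the generic fibre of $\cG$.
It is an extension of $A^\vee$ by $\Gm^r$.

\begin{Lemma}
\label{field}
There is an integer $f_0$ with the following property.
For every $\rho$, there are a totally real number field $F\supseteq K$ and a free subgroup $\Gamma\subseteq\cG(\cO_M)$ of rank $\rho$, where $M=F(i)$, such that
\begin{enumerate}
\item every non-archimedean completion of $F$ has degree at most $f_0$ over the corresponding field $\Q_q$,
\item complex conjugation acts on $\Gamma$ by $-1$,
\item every nonzero element of $\Gamma$ generates a Zariski dense subgroup of $G$.
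\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{points} to the quadratic twist $B$ of $A^\vee$ by $K(i)/K$.
Let $F$ be the compositum of the resulting $\rho$ totally real fields.
Each completion of $F$ is a compositum of extensions of some $\Q_q$ of degree at most $d_0$.
There are finitely many such extensions for each $q$.
Their number is bounded independently of $q$, since they are tame when $q>d_0$.
This gives (1), with $f_0$ independent of $\rho$ (cf.\ \cite{BZ01}).

We may regard the $U_j$ as independent points of $A^\vee(M)$ with $\overline{U_j}=-U_j$.
The group $\cA'(\cO_M)$ has finite index in $A^\vee(M)$, and the cokernel of $\cG(\cO_M)\rightarrow\cA'(\cO_M)$ embeds in the finite group $\operatorname{Pic}(\cO_M)^r$.
Hence a positive multiple of $U_j$ lifts to a point $\gamma_j'\in\cG(\cO_M)$.
The point $\gamma_j:=\gamma_j'-\overline{\gamma_j'}$ also lies above a positive multiple of $U_j$.
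Let $\Gamma$ be generated by the $\gamma_j$.
It is free of rank $\rho$ and satisfies (2).

Let $\gamma\in\Gamma$ be nonzero, and let $H$ be the identity component of the Zariski closure of $\Z\gamma$ in $G_{\overline K}$.
No nonzero endomorphism kills the image of $\gamma$ in $A^\vee$.
By Poincar\'e reducibility, $H$ surjects onto $A^\vee$.
So $G/H$ is a quotient of $\Gm^r$.
If it were nontrivial, then $G$ would have a character whose restriction $(m_1,\dots,m_r)$ to $\Gm^r$ is nonzero.
This character would split the pushout of $G$ along $(m_1,\dots,m_r)$.
By (P3) we would have $\sum_l m_lP_l=0$, which is impossible.
This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
Set $d:=2[K:\Q]\,f_0\dim G$, and apply Lemma~\ref{field} with $\rho=2d^3+1$.
We show that the resulting field $F$ has the required property.

Fix a prime $q\mid n$.
Let $\cQ_q$ be the set of primes in $\cQ$ above $q$, and set $M_q:=F_{\cQ_q}\otimes_FM$.
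Let
\[
W_q\subseteq\Lie G\otimes_KM_q
\]
be the $\Q_q$-span of $\log\Gamma$.
Let $W_q^0$ be its intersection with $\Lie\Gm^r\otimes_K M_q=M_q^r$.
We claim that $W_q^0$ contains a basis of the $M_q$-module $M_q^r$.

Let $\Phi$ be the set of $\Q_q$-algebra homomorphisms $M_q\rightarrow\overline{\Q}_q$.
Each $\sigma\in\Phi$ restricts to an embedding of $M$ in $\overline{\Q}$.
So $\Gamma$ embeds diagonally in the semi-abelian variety
\[
\mathbb{G}:=\prod_{\sigma\in\Phi}G^\sigma
\]
over $\overline\Q$.
Its $q$-adic closure is compact, since it consists of integral points.
By Lemma~\ref{field}(1), $\dim\mathbb{G}\leq d$.
Moreover, there is an identification
\[
(\Lie G\otimes_KM_q)\otimes_{\Q_q}\overline{\Q}_q=\Lie\mathbb{G}_{\overline{\Q}_q}
\]
which is compatible with logarithms.

Start with $H=\mathbb{G}$.
If there is a connected algebraic subgroup $H'\neq H$ of $H$ such that the image of $\Gamma\cap H$ in $H/H'$ has rank less than $2d^2$, replace $H$ by $H'$.
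This process stops after at most $d$ steps.
Since $\rho>2d^3$, the final group $\Gamma\cap H$ is nonzero.
By Lemma~\ref{field}(3), $H$ surjects onto every factor $G^\sigma$.
Hence the maximal torus $H_{\mathrm{tor}}$ of $H$ surjects onto the torus $\Gm^r$ of every factor.

Lemma~\ref{transcendence}, applied to $\Gamma\cap H$, shows that $W_q\otimes\overline{\Q}_q$ contains $\Lie H$.
Intersections of subspaces commute with extension of scalars, so
\[
W_q^0\otimes_{\Q_q}\overline{\Q}_q\supseteq\Lie H_{\mathrm{tor}} .
\]
Thus $\sigma(W_q^0)$ spans $\overline{\Q}_q^{\,r}$ for every $\sigma\in\Phi$.
In other words, each function $\sigma\circ\det$ is a nonzero polynomial on the $\Q_q$-vector space $(W_q^0)^r$.
Their product is nonzero at some point of this space, which proves the claim.

By Lemma~\ref{field}(2), $W_q^0\subseteq i\,F_{\cQ_q}^r$.
Combining the primes $q\mid n$, we obtain a matrix $\lambda\in\operatorname{GL}_r(F_\cQ)$ such that every row of $i\lambda$ lies in $\prod_{q\mid n}W_q$.
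Let $\mathcal{U}$ be an open subgroup of $\cG(\cO_\cQ\otimes_{\cO_F}\cO_M)$ on which $\log$ is injective, and set $\Gamma_0:=\Gamma\cap\mathcal{U}$.
Since $\Z$ is dense in $\prod_{q\mid n}\Z_q$, the logarithm maps the closure of $\Gamma_0$ onto a product of $\Z_q$-lattices in the spaces $W_q$.
Multiply $\lambda$ by a sufficiently divisible positive integer.
Then its entries lie in $2n\,\cO_\cQ$, the rows of $i\lambda$ lie in this product of lattices, and their exponentials lie in $\mathcal{U}$.
These exponentials therefore lie in the closure of $\Gamma_0$.
\end{proof}

\section{Towers of Quadratic Extensions}
\label{section: towers}
In this section, we construct fields to which Theorem~\ref{main theorem} applies and Theorem~\ref{thm: MRS} does not.
We use the following result of Mazur--Rubin \cite[Theorem~1.5]{MR10}.
Let $E$ be an elliptic curve over a number field $k$, with $E(k)[2]=0$ and with multiplicative reduction at some prime.
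Then, for some constant $c$, there are $\gg X/(\log X)^c$ quadratic extensions of $k$ with conductor of norm at most $X$ for which the corresponding twist of $E$ has trivial $2$-Selmer group.

\begin{Proposition}
\label{towers}
Let $E_{/\Q}$ be an elliptic curve of positive rank, with $E(\Q)[2]=0$ and with multiplicative reduction at some prime.
Let $L_0$ be an imaginary quadratic field such that $\rank E(L_0)=\rank E(\Q)$.
There are uncountably many fields $L\subseteq\overline\Q$ such that
\begin{enumerate}
\item $L$ is the union of an infinite tower of quadratic extensions $L_0\subset L_1\subset\cdots$,
\item the only totally real subfield of $L$ is $\Q$,
\item Hilbert's tenth problem over $\cO_L$ is undecidable.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Q^{\mathrm{tr}}$ be the field of all totally real numbers.
Suppose that $L_n$ has been constructed with
\begin{equation}
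\label{induction}
\rank E(L_n)=\rank E(\Q)\qquad\text{and}\qquad L_n\cap\Q^{\mathrm{tr}}=\Q .
\end{equation}
The degree of $L_n$ is a power of $2$, so $E(L_n)[2]=0$.
The curve $E$ still has a prime of multiplicative reduction over $L_n$.
Hence there are $\gg X/(\log X)^c$ quadratic extensions of $L_n$, with conductor of norm at most $X$, in which the rank of $E$ does not grow.
For a squarefree rational integer $a$, the conductor of $L_n(\sqrt{a})/L_n$ has norm $\gg a^2$.
So only $O(X^{1/2})$ of these extensions are of this form, and infinitely many are not.
Let $L_{n+1}$ be one of the latter.

Since $\Q^{\mathrm{tr}}/\Q$ is Galois, \eqref{induction} shows that $L_n$ and $\Q^{\mathrm{tr}}$ are linearly disjoint.
If $L_{n+1}\cap\Q^{\mathrm{tr}}$ were larger than $\Q$, it would therefore be a quadratic field which generates $L_{n+1}$ over $L_n$.
We have excluded this, so \eqref{induction} holds for $L_{n+1}$.
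The union $L$ satisfies (1) and (2).
It also satisfies Assumptions~\ref{degree} and \ref{stable} with $A=E$ and $K=\Q$, so (3) follows from Theorem~\ref{main theorem}.

To obtain uncountably many fields, choose two candidates for $L_{n+1}$ at each step, neither of which contains a candidate discarded at an earlier step.
This excludes only finitely many extensions of $L_n$.
Keep one candidate and discard the other.
Distinct sequences of choices give distinct fields $L$.
\end{proof}

\subsection*{Example}
Let $E$ be the elliptic curve $y^2+y=x^3-x$, with Cremona label 37a1.
It has rank $1$ and trivial torsion over $\Q$, and multiplicative reduction at $37$.
The prime $37$ splits in $L_0=\Q(\sqrt{-7})$, and the Heegner point of discriminant $-7$ has infinite order (see \cite{Zag85}).
By the theorem of V.~Kolyvagin \cite{Kol90}, $E(L_0)$ has rank $1$.
Proposition~\ref{towers} therefore gives uncountably many infinite extensions $L$ of $\Q(\sqrt{-7})$, with no totally real subfield other than $\Q$, for which Hilbert's tenth problem over $\cO_L$ is undecidable.

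\end{document}
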